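\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\ed}{\epsilon_{dd}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Superfluidity and Bose-Einstein condensation in a dipolar Bose gas beyond the weak-disorder approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gross-Pitaevskii ground state of a three-dimensional dipolar Bose gas in a Gaussian-correlated random potential, in the thermodynamic limit.
Existing controlled results for the condensate and the superfluid fractions stop at first order in the disorder strength $R$.
We calculate the terms of order $R^2$ for any correlation length and any relative dipolar strength $\ed<1$, and we prove that the remainder is of order $R^3$.
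The new coefficients are evaluated explicitly for short-range and for smooth disorder, and they have opposite signs in these two limits.
We also prove that both fractions remain positive at every finite disorder strength, with explicit lower bounds.
The mean-field theory of this system therefore has no critical disorder.
\end{abstract}

\maketitle

\section{Introduction}

How a random potential degrades Bose-Einstein condensation (BEC) and superfluidity is the central question of the dirty boson problem \cite{Fish}.
For a dilute gas, Huang and Meng \cite{Huang} found that weak disorder removes a fraction $x$ of the particles from the condensate and a fraction $4x/3$ from the superfluid, where $x$ is proportional to the disorder strength $R$.
Their result has been rederived by hydrodynamic \cite{Gior} and diagrammatic \cite{Lopa} methods, and extended to correlated potentials \cite{Koba,Geier} and to the coupling of disorder with quantum \cite{MG} and thermal \cite{Mull} fluctuations.
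These expansions are all linear in $R$.
Stronger disorder has been treated numerically \cite{Geier,Perez}, by scaling arguments \cite{Falco}, and by self-consistent approximations \cite{Navez,Yuk}, which predict that superfluidity ends in a first-order transition.
Rigorous results are available in one dimension \cite{Kon}.

The dipole-dipole interaction (DDI) makes the screening of the disorder anisotropic and turns the superfluid density into a tensor.
This was shown at zero temperature in Refs.~\cite{Krum,Nik} and at finite temperature in Ref.~\cite{Ghab}.
Boudjem\^aa \cite{Boud} obtained the finite-temperature condensate and superfluid fractions for a Gaussian correlation function, and Lee-Huang-Yang corrections were added in Ref.~\cite{LHY}.
These results are again linear in $R$.
Reference~\cite{Boud} found that the superfluid fraction falls below the condensate fraction above a certain disorder strength, and suggested that the two eventually vanish together.
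It left open whether the theory can be trusted in this regime.

In this paper, we address that regime for the model of Ref.~\cite{Boud}, within Gross-Pitaevskii (GP) theory at zero temperature.
First, we obtain the complete $R^2$ terms of the condensate fraction and of the superfluid tensor, Eqs.~(\ref{fc}) and (\ref{fs}).
Second, we prove that neither fraction vanishes at any finite $R$, Eqs.~(\ref{cbound}) and (\ref{sbound}).
Third, we prove that the error of the expansion is $O(R^3)$ in the thermodynamic limit, Eq.~(\ref{rem}).
We are not aware of earlier versions of these results, even for a pure contact interaction.

The paper is arranged as follows.
Section~\ref{model} defines the model.
Sections~\ref{cond} and \ref{super} give the second-order condensate and superfluid fractions and their limiting forms.
Section~\ref{strong} deals with disorder of arbitrary strength.
Its estimates are used in Sec.~\ref{valid} to control the expansion.
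Section~\ref{conc} contains our conclusions.

\section{The model}\label{model}

We take bosons of mass $m$ and mean density $n$ in a periodic cube of volume $V=L^3$, with dipoles polarized along $z$.
In momentum space the interaction is $gw_\bk$, where $g=4\pi\hbar^2a/m$ and
\begin{equation}
w_\bk=1+\ed(3\cos^2\theta_k-1).
\end{equation}
We assume $0\le\ed<1$, so that $1-\ed\le w_\bk\le3$.
The potential $U$ is a centered Gaussian random field with power spectrum $Re^{-\sigma^2k^2/2}$, $\sigma>0$.
The $\bk=0$ components of $U$ and of the interaction only shift the energy, and we drop them.

Lengths are measured in units of $\xi/2$, with $\xi=\hbar/\sqrt{mgn}$, and energies in units of $2gn$.
The potential $u=U/2gn$ then has the spectrum
\begin{equation}\label{spec}
{\cal R}_k=\lambda^2e^{-\varsigma^2k^2/2},\qquad \lambda^2=16\pi^{3/2}R'\sqrt{na^3},
\end{equation}
where $\varsigma=2\sigma/\xi$ and $R'=R/g^2n$.
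An overline denotes the spatial average and $\langle\cdots\rangle$ the disorder average.
With the wave function written as $\sqrt n\,\chi$, the GP energy per particle is
\begin{equation}\label{GP}
{\cal E}=\ov{|\nabla\chi|^2+u\rho+\tfrac14\,\delta\,w\,\delta},\qquad \rho=|\chi|^2=1+\delta,
\end{equation}
where $\ov\delta=0$ and $w$ acts by multiplication in Fourier space.
This functional is strictly convex in $\rho$.
By the standard argument \cite{LSY}, it has a unique minimizing density, which is positive and smooth.
In terms of $\phi=\ln\chi$, the GP equation reads
\begin{equation}\label{GPE}
\Delta\phi+|\nabla\phi|^2=W+\kappa^2,\qquad W=u+\tfrac12w\delta .
\end{equation}
Here $-\kappa^2$ is the shift of the chemical potential.
Since $\ov W=0$, we have $\kappa^2=\ov{|\nabla\phi|^2}$.

As in Refs.~\cite{Huang,Boud}, the condensate fraction $f_c$ is the occupation of the zero-momentum mode.
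The superfluid tensor $f_s$ is the stiffness against a phase twist $\bq$ \cite{Legg}:
\begin{equation}\label{def}
f_c=(\ov\chi)^2,\qquad \bq\cdot f_s\bq=\min_\vartheta\ov{\rho\,|\bq+\nabla\vartheta|^2},
\end{equation}
with $\vartheta$ periodic.

The GP description corresponds to $na^3\to0$ at fixed $\lambda$, $\varsigma$ and $\ed$.
For $T\lesssim gn$, the quantum and thermal depletions of Ref.~\cite{Boud} are of order $\sqrt{na^3}$.
Their cross terms with the disorder \cite{MG,Mull} are of order $\lambda^2\sqrt{na^3}$.
By this power counting, the $\lambda^4$ terms calculated below are the leading correction to Ref.~\cite{Boud} when $R'\gg1$, which is the regime left open there.
Everything we prove refers to the functional (\ref{GP}).

\section{Fluctuations and condensate fraction}\label{cond}

We set $\rho=e^y/\ov{e^y}$ with $\ov y=0$.
For $\bk\ne0$, Eq.~(\ref{GPE}) becomes
\begin{equation}\label{yeq}
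y_\bk=G_\bk\left[-2u+\tfrac12|\nabla y|^2-w(\delta-y)\right]_\bk,
\end{equation}
where $G_\bk=1/(k^2+w_\bk)$ and
\begin{equation}\label{dy}
\delta=y+\tfrac12\big(y^2-\ov{y^2}\big)+\tfrac16\big(y^3-3\ov{y^2}\,y-\ov{y^3}\big)+\cdots .
\end{equation}
We solve it in powers of $\lambda$.
The first order $y^{(1)}=-2Gu$ is Gaussian, with spectrum $S_\bk=4G_\bk^2{\cal R}_k$.
For $L\to\infty$ its variance is $s=4x$, where
\begin{equation}\label{x}
x=\int\!\frac{d^3k}{(2\pi)^3}G_\bk^2{\cal R}_k=2\pi R'\sqrt{\frac{na^3}{\pi}}\,h
\end{equation}
is the known first-order depletion and $h$ is the disorder function of Ref.~\cite{Boud}.

At the next order we meet three momenta with $\bk_1+\bk_2+\bk_3=0$.
We abbreviate $G_{\bk_a}$ by $G_a$, and similarly for other quantities, and define
\begin{align}
\gamma_3&=G_3(\bk_1\cdot\bk_2+w_3)\quad\text{(and cyclic)},\\
\av{Y}&=\frac1{s^2}\int\!\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,S_1S_2\,Y .
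\end{align}
Note that $\av1=1$.
Iterating Eq.~(\ref{yeq}) gives
\begin{align}
y^{(2)}_\bk={}&-\tfrac12\sum_{\bk_1+\bk_2=\bk}\gamma_3\,y^{(1)}_{\bk_1}y^{(1)}_{\bk_2},\\
y^{(3)}_\bk={}&-\sum_{\bk_1+\bk_2=\bk}\gamma_3\,y^{(1)}_{\bk_1}y^{(2)}_{\bk_2}\nonumber\\
&-\tfrac16G_\bk w_\bk\Big[(y^{(1)})^3-3\ov{(y^{(1)})^2}\,y^{(1)}\Big]_\bk .
\end{align}
For $L\to\infty$ the last bracket is a Wick cube, so it is uncorrelated with $y^{(1)}$.
For any even multiplier $A_\bk$, Wick's theorem then yields, through order $\lambda^4$,
\begin{equation}\label{two}
\langle\ov{yAy}\rangle=s\av{A_1}+s^2\av{\tfrac12\gamma_3^2A_3+2\gamma_1\gamma_3A_1}.
\end{equation}
The two $s^2$ terms come from $y^{(2)}y^{(2)}$ and $2y^{(1)}y^{(3)}$.
The three-point function of $y$ is
\begin{equation}\label{three}
B=-(\gamma_1S_2S_3+\gamma_2S_3S_1+\gamma_3S_1S_2),
\end{equation}
and the higher cumulants are $O(\lambda^6)$.

The cumulant expansion of $f_c=(\ov{e^{y/2}})^2/\ov{e^y}$ is $\ln f_c=-\ov{y^2}/4-\ov{y^3}/8+\cdots$.
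Inserting Eqs.~(\ref{two}) and (\ref{three}), we obtain
\begin{equation}\label{fc}
\begin{split}
\langle f_c\rangle&=1-x+{\cal C}_c\,x^2+O(x^3),\\
{\cal C}_c&=\tfrac12-\av{2\gamma_3^2+8\gamma_1\gamma_3-6\gamma_3}.
\end{split}
\end{equation}
This holds for all $\sigma>0$ and $\ed<1$.
The remainder is justified in Sec.~\ref{valid}.

For smooth disorder, $\sigma/\xi\to\infty$, all momenta are small and $\gamma_a\to1$.
Therefore
\begin{equation}\label{cTF}
{\cal C}_c\to-\tfrac72\quad\text{for every }\ed<1 .
\end{equation}
As a check, $\delta$ is Gaussian with variance $4x$ in this limit, and expanding $\langle\sqrt{1+\delta}\rangle^2$ gives the same value.

For $\sigma/\xi\to0$ and $\ed=0$ we have $S_k/s\to8\pi G_k^2$, and it is easiest to work in real space.
The transforms of $G$, $G^2$, $S/s$ and $GS/s$ are, respectively,
\[
G=\frac{e^{-r}}{4\pi r},\quad \frac{e^{-r}}{8\pi},\quad F=e^{-r},\quad H=\frac{1+r}{4}e^{-r}.
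\]
The required averages are
\begin{align}
\av{\gamma_3}&=\int\! d^3r\,G\,(F^2-F'^2)=0,\label{g1}\\
\av{\gamma_3^2}&=\int\! d^3r\,\frac{e^{-r}}{8\pi}\Big(F^2-2F'^2+F''^2+\frac{2F'^2}{r^2}\Big)\nonumber\\
&=\int_0^\infty\! dr\,e^{-3r}=\frac13,\label{g2}\\
\av{\gamma_1\gamma_3}&=\int\! d^3r\,(HFG-HF'G'-H'F'G+H'F''G')\nonumber\\
&=-\frac14\int_0^\infty\! dr\,e^{-3r}=-\frac1{12}.\label{g3}
\end{align}
At finite $\sigma$ the functions $F$ and $H$ are smoothed by a Gaussian.
The bounds $H'=O(r)$ and $F''=O(1/r)$ at the origin survive this smoothing, so the limit may be taken under the integrals.
We find
\begin{equation}\label{cWN}
{\cal C}_c\to+\tfrac12\qquad(\sigma/\xi\to0,\ \ed=0).
\end{equation}
The second order thus reduces the depletion for short-range disorder and increases it for smooth disorder.

\section{Superfluid fraction}\label{super}

The minimizing field $\be=\bq+\nabla\vartheta$ in Eq.~(\ref{def}) obeys $\nabla\cdot(\rho\be)=0$.
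Equivalently, $\be=\bq-\Pi(\delta\,\be)$, where $\Pi_\bk=\bk\bk/k^2$ and $\Pi_0=0$.
Iterating this equation in $f_s\bq=\ov{\rho\be}$ gives the series familiar from the theory of composites \cite{Milt},
\begin{equation}
f_s=1-\ov{\delta\Pi\delta}+\ov{\delta\Pi\delta\Pi\delta}-\ov{\delta\Pi\delta\Pi\delta\Pi\delta}+\cdots .
\end{equation}
We insert Eq.~(\ref{dy}) and collect three kinds of terms through order $\lambda^4$.

The term quadratic in $y$ is Eq.~(\ref{two}) with $A=-\Pi$.
The cubic terms are $-\ov{y\Pi y^2}+\ov{y\Pi y\Pi y}$.
By Eq.~(\ref{three}) they average to $s^2\av{\gamma_3M}$, where
\begin{equation}
M=\sum_{a=1}^3\Pi_a-\frac12\sum_{a\ne b}\Pi_a\Pi_b .
\end{equation}
In the quartic terms $y$ may be replaced by $y^{(1)}$.
The second, third and fourth terms of the series then contribute $s^2$ times
\begin{gather*}
-\tfrac12\av{\Pi_3},\qquad \av{\Pi_3\Pi_1+\Pi_1\Pi_3+\Pi_1\Pi_2},\\
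-\av{\Pi_1\Pi_3\Pi_2+\Pi_1\Pi_3\Pi_1},
\end{gather*}
respectively.
Using the symmetry $1\leftrightarrow2$ and setting $Q=\Pi_1+\Pi_2$, we arrive at
\begin{equation}\label{fs}
\langle f_s\rangle=1-4x\av{\Pi_1}+16x^2\av{K}+O(x^3),
\end{equation}
where
\begin{align}\label{K}
K={}&-\tfrac12\gamma_3^2\Pi_3-2\gamma_1\gamma_3\Pi_1+\gamma_3M\nonumber\\
&+\Pi_1\Pi_2-\tfrac12(1-Q)\Pi_3(1-Q).
\end{align}
The $zz$ and $xx$ components give the parallel and perpendicular superfluid fractions.
The linear term is that of Refs.~\cite{Krum,Geier}, and it equals $-4x/3$ for $\ed=0$.
(The corresponding prefactors printed in the arXiv version of Ref.~\cite{Boud} are smaller by a factor of two.)

With $c_{ab}=\bk_a\cdot\bk_b/k_ak_b$ one has $|(1-Q)\bk_3|^2=c_{12}^2k_3^2$, and hence
\begin{equation}\label{tr}
{\rm tr}K=-\tfrac12\gamma_3^2-2\gamma_1\gamma_3+\gamma_3\sum_{a<b}(1-c_{ab}^2)+\tfrac12c_{12}^2 .
\end{equation}
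Two checks are available.
In one dimension $\Pi_a=1$, and Eq.~(\ref{fs}) agrees with the expansion of the exact formula $f_s=1/\ov{\rho^{-1}}$ \cite{Legg}.
For an isotropic log-normal density, obtained by setting $\gamma_a=0$, it gives $1-s/3+s^2/18$, the known result for porous media \cite{Dagan}.

\subsection{Short-range disorder}

Let $\sigma/\xi\to0$ and $\ed=0$, and write $\langle f_s\rangle=1-4x/3+{\cal C}_sx^2$.
Equations~(\ref{g1})--(\ref{g3}) and (\ref{tr}) give
\begin{equation}\label{Cs0}
{\cal C}_s=\tfrac89-\tfrac{32}9\av{\gamma_3[P_2(c_{12})+2P_2(c_{13})]},
\end{equation}
where $P_2$ is the Legendre polynomial.
We use $2\gamma_3=1+(3-G_1^{-1}-G_2^{-1})G_3$, together with the following identity for radial functions:
\[
\int\!\frac{d^3k_1d^3k_2}{(2\pi)^6}X_1Y_2Z_3P_2(c_{12})=\int\! d^3r\,X^{[2]}Y^{[2]}Z^{[0]}.
\]
Here $X^{[l]}(r)=\int dk\,k^2X_kj_l(kr)/2\pi^2$.
The $l=2$ transforms of $1$, $G$ and $G^2$ are $3/4\pi r^3$, $b_1/4\pi$ and $b_2/8\pi$, with
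\begin{align*}
b_1&=[3-(3+3r+r^2)e^{-r}]/r^3,\\
b_2&=[6-(6+6r+3r^2+r^3)e^{-r}]/r^3 .
\end{align*}
It follows that
\begin{align*}
2\av{\gamma_3P_2(c_{12})}&=3I_1-2I_2,\\
2\av{\gamma_3P_2(c_{13})}&=I_3+3I_4-I_5-I_2,
\end{align*}
where
\begin{align*}
I_1&=\textstyle\int_0^\infty re^{-r}b_2^2\,dr=\frac32\ln3-\frac{59}{36},\\
I_2&=\textstyle2\int_0^\infty re^{-r}b_1b_2\,dr=\frac32\ln3-\frac{19}{12},\\
I_3&=\textstyle3\int_0^\infty r^{-1}e^{-r}b_2\,dr=\frac52-3\ln2,\\
I_4&=\textstyle\int_0^\infty r^2e^{-r}b_1b_2\,dr=\frac{19}9-3\ln2,\\
I_5&=\textstyle2\int_0^\infty r^2e^{-r}b_1^2\,dr=\frac{11}3-3\ln3 .
\end{align*}
Each integrand is regular at the origin, so it may be expanded and integrated term by term using finite parts.
A singular term $r^{-l-1}e^{-jr}$ contributes $(-j)^l(\sum_{i=1}^l1/i-\ln j)/l!$.
The average in Eq.~(\ref{Cs0}) is then $\frac{47}8-12\ln2+\frac94\ln3$, and
\begin{equation}\label{sWN}
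{\cal C}_s=\frac{128}3\ln2-8\ln3-20\simeq0.785 .
\end{equation}
Equations~(\ref{cWN}) and (\ref{sWN}) are the next terms of the Huang-Meng formulas.
The random phase approximation of Ref.~\cite{Navez} keeps the relation $1-f_s=\frac43(1-f_c)$ at all orders, which would require ${\cal C}_s=2/3$.
That relation therefore fails at second order.

\subsection{Smooth disorder}

For $\sigma/\xi\to\infty$ and any $\ed<1$ we put $\gamma_a=1$ in Eq.~(\ref{K}), which gives $\av K=-\frac12\av{Q\Pi_3Q}$.
Write $\bk_1=k\cos\beta\,\bn_1$ and $\bk_2=k\sin\beta\,\bn_2$, with unit vectors $\bn_a$, and let $c=\bn_1\cdot\bn_2$.
The directions $\bn_a$ are independent, with weight proportional to $w^{-2}$.
The angle $\beta\in(0,\pi/2)$ has density $4\tau^2/\pi$, where $\tau=\sin2\beta$.
We have $Q\Pi_3Q={\bf vv}/(1+c\tau)$, with
\[
{\bf v}=(\cos\beta+c\sin\beta)\bn_1+(\sin\beta+c\cos\beta)\bn_2 .
\]
By the symmetry $\beta\to\pi/2-\beta$, the product ${\bf vv}$ may be replaced by
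\begin{multline*}
\big[\tfrac12(1+c^2)+c\tau\big](\bn_1\bn_1+\bn_2\bn_2)\\
+\big[\tfrac12(1+c^2)\tau+c\big](\bn_1\bn_2+\bn_2\bn_1).
\end{multline*}
The weight is even in $\bn_1$, so we need only the part of the $\beta$ average of $1/(1+c\tau)$ that is even in $c$.
This part equals $2/[\zeta(1+\zeta)]$, where $\zeta=\sqrt{1-c^2}$.
The result is
\begin{align}
\langle f_s\rangle={}&1-4x\av{\bn_1\bn_1}-8x^2\av{\cal T},\label{sTF}\\
{\cal T}={}&\frac{\bn_1\bn_1+\bn_2\bn_2}{1+\zeta}\nonumber\\
&+\frac c2\Big[1+\frac1{(1+\zeta)^2}\Big](\bn_1\bn_2+\bn_2\bn_1).\nonumber
\end{align}
We note that ${\rm tr}\,{\cal T}=c^2-1+4/(1+\zeta)$ and $\bn_1\cdot{\cal T}\bn_1=c^2-\zeta+3/(1+\zeta)$.
Their isotropic averages are $2\pi-14/3$ and $5\pi/4-8/3$.
For $\ed=0$ this gives
\begin{equation}
{\cal C}_s=\frac{112}9-\frac{16\pi}3\simeq-4.31 .
\end{equation}

For weak DDI the weight of each direction is $1-4\ed P_2(\cos\theta)$.
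The rotational average of $({\cal T}_{zz}-{\rm tr}\,{\cal T}/3)P_2(\cos\theta_1)$ is $(\bn_1\cdot{\cal T}\bn_1-{\rm tr}\,{\cal T}/3)/5$.
To first order in $\ed$, the anisotropy is therefore
\begin{equation}
\langle f_s^\parallel-f_s^\perp\rangle=\ed\Big[\frac{16}5x+\Big(\frac{56\pi}5-\frac{64}3\Big)x^2\Big].
\end{equation}
At a depletion of only $x=0.05$, the new term increases the anisotropy by $22\%$.

For $\ed\to1$ the weight concentrates on the plane perpendicular to the dipoles, where ${\rm tr}\,{\cal T}$ averages to $8/\pi-1/2$.
Both parallel coefficients in Eq.~(\ref{sTF}) then tend to zero, and the perpendicular series tends to $1-2x-(32/\pi-2)x^2$.

\section{Dipolar BEC with strong disorder}\label{strong}

In this section $\lambda$ is arbitrary.
The superfluid could be destroyed by regions of very low density that block the flow.
We show that such regions are too rare to do so.
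Because the DDI is nonlocal and partly attractive, we cannot rely on a maximum principle.
Instead we combine convexity with Gaussian concentration, in the spirit of stochastic homogenization \cite{GO}, and with a gradient estimate for $\ln\chi$ of the type used by Moser \cite{Moser}.

The symbols $C$, $C_1$ and $c_0$ denote positive numerical constants, and $C$ and $c_0$ may change from line to line.
We also define
\begin{equation}
\Lambda=\frac{1+\lambda^2(1+\varsigma^{-3})}{(1-\ed)^2}.
\end{equation}

\subsection{Screening and the condensate}

Let $\rho$ and $\rho'$ be positive normalized solutions of Eq.~(\ref{GPE}) for potentials $u$ and $u'$, and let $D=\rho-\rho'$.
We subtract the two equations, multiply by $D$ and integrate by parts, as in Ref.~\cite{BO}.
This gives
\begin{equation}\label{id}
\ov{(\rho+\rho')|\nabla(\phi-\phi')|^2}+\tfrac12\ov{DwD}=-\ov{D(u-u')}.
\end{equation}
In the $L^2$ norm on the cube, it follows that
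\begin{equation}\label{lip}
\|D\|\le\frac{2\|u-u'\|}{1-\ed},\qquad \|W-W'\|\le\frac{4\|u-u'\|}{1-\ed}.
\end{equation}
The choice $u'=0$, $\rho'=1$ in Eq.~(\ref{id}) yields
\begin{equation}\label{apriori}
\ov{\delta^2}\le\frac{4\ov{u^2}}{(1-\ed)^2},\qquad \kappa^2\le\frac{\ov{u^2}}{2(1-\ed)}.
\end{equation}
H\"older's inequality $1=\ov{\chi^2}\le(\ov\chi)^{2/3}(\ov{\chi^4})^{1/3}$ shows that $f_c\ge1/(1+\ov{\delta^2})$.
By Jensen's inequality, for every $L$ and every $R$,
\begin{equation}\label{cbound}
\langle f_c\rangle\ge\left[1+\frac{\langle U^2\rangle}{g^2n^2(1-\ed)^2}\right]^{-1}.
\end{equation}

\subsection{Rarity of voids}

We expand $u$ in a real orthonormal Fourier basis, with coefficients $\sqrt{{\cal R}_j}\,\eta_j$ and independent standard normal variables $\eta_j$.
Then $\|u-u'\|\le\lambda|\eta-\eta'|$.
By Eq.~(\ref{lip}), $\delta$ and $W$ are Lipschitz functions of $\eta$ with values in $L^2$, and their Lipschitz constant is at most $4\sqrt\Lambda$.

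The Gaussian concentration inequality \cite{Led} states that a real function $Y(\eta)$ with Lipschitz constant $\ell$ satisfies
\begin{equation}\label{conc1}
\begin{split}
\langle e^{Y-\langle Y\rangle}\rangle&\le e^{\ell^2/2},\\
{\rm Prob}(Y-\langle Y\rangle\ge b)&\le e^{-b^2/2\ell^2}\quad(b>0),
\end{split}
\end{equation}
whatever the number of variables.

For a periodic function $A$, let $A_t=\int p_tA$ be its average with the periodic heat kernel $p_t$ centered at the origin.
Equivalently, $A_t$ is the average over $\mathbb R^3$ with a Gaussian of variance $2t$ in each coordinate.
For all $t>0$ and all $L$ one has $V^{-1}\sum_{\bk\ne0}e^{-tk^2}\le Ct^{-3/2}$.
This implies
\begin{equation}\label{heat}
\sup|p_t-V^{-1}|+\|p_t-V^{-1}\|^2\le Ct^{-3/2},
\end{equation}
and also $\langle u^2\rangle\le C\lambda^2\varsigma^{-3}$.

Let $\Omega$ be the event $\ov{u^2}\le2\langle u^2\rangle$.
The variance of $\ov{u^2}$ is $O(1/V)$, so ${\rm Prob}(\Omega)\to1$ as $L\to\infty$.
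On $\Omega$, Eq.~(\ref{apriori}) bounds both $\kappa^2$ and $\ov{\delta^2}$ by $C\Lambda$.

The ground state is unique, so its distribution is translation invariant.
Hence $\langle\delta\rangle=\langle W\rangle=0$ and $\langle\delta^2\rangle\le C\Lambda$ at every point.
Together with Eq.~(\ref{heat}) and $\ov\delta=\ov W=0$, this gives the following facts.

(i) The variables $\delta_t$ and $W_t$ have mean zero and $\ell^2\le C\Lambda t^{-3/2}$.

(ii) The variable $X_t=\int_0^tW_{t'}dt'$ has mean zero and $\ell^2\le C\Lambda t^{1/2}$.

(iii) The variable $[(\delta^2)_t]^{1/2}$ has mean at most $C\sqrt\Lambda$.
For $t\le L^2$ it has $\ell^2\le C\Lambda t^{-3/2}$.
For $t>L^2$ we have $p_t\le C/V$, so that $(\delta^2)_t\le C\Lambda$ on $\Omega$.

Fix $C_1$ large enough, and let $t_*$ be the smallest positive integer $t$ for which
\begin{equation}\label{good}
\delta_t\ge-\tfrac12,\qquad W_t\le1,\qquad (\delta^2)_t\le C_1\Lambda .
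\end{equation}
By (i), (iii) and Eq.~(\ref{conc1}), the probability that $\Omega$ holds and Eq.~(\ref{good}) fails at a given $t$ is at most $3\exp(-c_0t^{3/2}/\Lambda)$.
Thus $t_*$ is almost surely finite on $\Omega$, and
\begin{equation}\label{tail}
{\rm Prob}(\Omega,\ t_*=t)\le3\exp[-c_0(t-1)^{3/2}/\Lambda].
\end{equation}

\subsection{Lower bound on the superfluid fraction}

We now work on $\Omega$ and take $t=t_*$.
Integration by parts against the Gaussian and the Cauchy-Schwarz inequality give $|(\Delta\phi)_t|^2\le(3/2t)(|\nabla\phi|^2)_t$.
Averaging Eq.~(\ref{GPE}) therefore yields
\begin{equation}
(|\nabla\phi|^2)_t\le2(W_t+\kappa^2)+\frac3{2t}\le C\Lambda .
\end{equation}
The Gaussian Poincar\'e inequality then gives
\[
([\phi-\phi_t]^2)_t\le2t(|\nabla\phi|^2)_t\le C\Lambda t .
\]
Next we use the convexity of $\rho\ln\rho$ and Eq.~(\ref{good}):
\begin{align*}
\rho_t\ln\rho_t\le(\rho\ln\rho)_t&=2\rho_t\phi_t+2(\delta\,[\phi-\phi_t])_t\\
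&\le2\rho_t\phi_t+C\Lambda\sqrt t .
\end{align*}
Since $\rho_t\ge1/2$, we conclude that $\phi_t\ge-C\Lambda\sqrt t$.

To pass from this average to the value at the origin, note that Eq.~(\ref{GPE}) implies $\partial_t\phi_t=(\Delta\phi)_t\le W_t+\kappa^2$ for all $t>0$.
Integrating from $0$ to $t_*$, we obtain
\begin{equation}
-\phi({\bf r}=0)\le C\Lambda t_*+X_{t_*}.
\end{equation}

We now sum over the values of $t_*$, using the Cauchy-Schwarz inequality, fact (ii) and Eq.~(\ref{tail}).
For every $\nu\ge1$,
\begin{align}\label{neg}
\langle1_\Omega\,\ov{\rho^{-\nu}}\rangle
&\le\sum_{t=1}^\infty e^{C\nu\Lambda t}\langle e^{4\nu X_t}\rangle^{1/2}\,{\rm Prob}(\Omega,t_*=t)^{1/2}\nonumber\\
&\le\sqrt3\sum_{t=1}^\infty e^{C\nu^2\Lambda t-c_0(t-1)^{3/2}/\Lambda}\nonumber\\
&\le\exp(C_\nu\Lambda^5),
\end{align}
where $C_\nu$ depends only on $\nu$.
The sum is dominated by $t\sim\Lambda^4$.
It converges for every $\Lambda$ because the exponent $3/2$, which is half the dimension, exceeds one.

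Finally, for a unit vector $\bq$ and any $\be=\bq+\nabla\vartheta$, we have $1=(\ov{\bq\cdot\be})^2\le\ov{\rho|\be|^2}\;\ov{\rho^{-1}}$.
The smallest eigenvalue of $f_s$ therefore obeys the Wiener bound $f_s^{\min}\ge1/\ov{\rho^{-1}}$ \cite{Milt}.
Combining this with Eq.~(\ref{neg}), through the Cauchy-Schwarz and Markov inequalities, we obtain for every $b>0$
\begin{equation}\label{sbound}
\begin{split}
&\liminf_{L\to\infty}\langle f_s^{\min}\rangle\ge e^{-C\Lambda^5},\\
&\limsup_{L\to\infty}{\rm Prob}\big(f_s^{\min}<b\,e^{-C\Lambda^5}\big)\le b .
\end{split}
\end{equation}

Equations~(\ref{cbound}) and (\ref{sbound}) hold for all $R$, all $\sigma>0$ and all $\ed<1$.
The GP ground state is thus condensed, and superfluid in every direction, however strong the disorder.
In this model, a zero or a jump to zero at finite $R$ obtained by extrapolating or resumming the GP expansion is an artifact of the approximation.
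A Bose glass can arise only from effects outside Eq.~(\ref{GP}), such as quantum phase fluctuations between weakly linked fragments \cite{Falco}.

We do not expect the power $\Lambda^5$ to be optimal.
The proof also needs a finite $\langle U^2\rangle$, so it does not cover strictly $\delta$-correlated disorder or the Lorentzian spectrum of Ref.~\cite{Navez}.

\section{Validity of the expansion}\label{valid}

It remains to justify the remainders in Eqs.~(\ref{fc}) and (\ref{fs}).
We fix $\varsigma$ and $\ed$, take $\lambda\le1$, and use the norms $\|A\|_\nu=\langle\ov{|A|^\nu}\rangle^{1/\nu}$.
All estimates in this section are uniform in $L$.

Consider a field built from $u$ by finitely many products, derivatives, spatial averages and multipliers $G$, $w$, $\Pi$.
If it has degree $j$ in $u$, it is $O(\lambda^j)$ in every norm, together with its derivatives.
This follows by induction.
The multipliers are bounded for $\nu=2$ and commute with derivatives, products are handled by H\"older's inequality, and all moments of a Gaussian polynomial of fixed degree are comparable \cite{Jan}.

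Let $d=\delta^{(1)}+\dots+\delta^{(4)}$ be the fourth-order solution generated by Eq.~(\ref{yeq}).
Each of its terms has zero spatial mean.
Choose a smooth compactly supported function $\Theta$ with $|\Theta|\le1/2$ and $\Theta(b)=b$ for $|b|\le1/4$, and define
\[
\rho_a=\chi_a^2=\frac{1+\Theta(d)}{1+\ov{\Theta(d)}},\qquad \tfrac13\le\rho_a\le3 .
\]
At any point, $|d|>1/4$ has a probability smaller than every power of $\lambda$.
Hence $\rho_a-1-d$ and its derivatives are also smaller than every power of $\lambda$.

The density $\rho_a$ solves the GP equation exactly for the potential $u_a=\Delta\chi_a/\chi_a-w(\rho_a-1)/2$, from which we subtract the spatial mean.
By Taylor's theorem and the construction of $d$, we have $\|u_a-u\|_2=O(\lambda^5)$.
Equation~(\ref{lip}) converts this residual into an error bound:
\begin{equation}\label{D}
\|D\|_2=O(\lambda^5),\qquad D=\rho-\rho_a .
\end{equation}

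For the condensate we use $\ov D=0$ to write
\[
\ov\chi-\ov{\chi_a}=\ov{D\,[(\chi+\chi_a)^{-1}-1/2]}.
\]
The bracket is bounded by $C(|\delta|+|\rho_a-1|)$, whose $\nu=2$ norm is $O(\lambda)$.
Therefore $\langle f_c\rangle=\langle(\ov{\chi_a})^2\rangle+O(\lambda^6)$.
The right-hand side may be Taylor expanded because $\rho_a\ge1/3$.

For the superfluid, let $|\bq|=1$ and define
\[
\be^{(0)}=\bq,\qquad \be^{(j)}=-\Pi\sum_{i=1}^j\delta^{(i)}\be^{(j-i)} .
\]
We use the trial field $\be=\be^{(0)}+\be^{(1)}+\be^{(2)}$.
Let ${\bf J}$ be the part of $(1+d)\be$ of degree at most two.
By construction $\nabla\cdot{\bf J}=0$, and ${\bf J}-\rho_a\be=O(\lambda^3)$ in every norm.

If $\be_*$ is the exact minimizer, both ${\bf J}$ and $\rho\be_*$ are orthogonal to the gradient $\be-\be_*$.
Hence $\ov{\rho|\be-\be_*|^2}=\ov{(\rho\be-{\bf J})\cdot(\be-\be_*)}$, and the Cauchy-Schwarz inequality gives
\begin{align}\label{gap}
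0\le\ov{\rho|\be|^2}-\bq\cdot f_s\bq&=\ov{\rho|\be-\be_*|^2}\le\ov{|{\bf J}-\rho\be|^2/\rho}\nonumber\\
&\le2\,\ov{|{\bf J}-\rho_a\be|^2/\rho}+2\,\ov{D^2|\be|^2/\rho}.
\end{align}
We average over $\Omega$.
The first term is $O(\lambda^6)$ by Eq.~(\ref{neg}).
In the second, $|D|\le\rho+3$ implies $D^2/\rho\le C|D|^{3/2}(1+1/\rho)$.
By H\"older's inequality and Eq.~(\ref{neg}) with $\nu=8$, this term is $O(\|D\|_2^{3/2})=O(\lambda^{15/2})$.

Moreover, $\ov{\rho|\be|^2}-\ov{\rho_a|\be|^2}=\ov{D(|\be|^2-1)}$ is $O(\lambda^6)$ in mean absolute value.
We may thus replace $\bq\cdot f_s\bq$ by the polynomial $\ov{(1+d)|\be|^2}$.
This polynomial agrees with the series of Sec.~\ref{super} through order $\lambda^5$.
Indeed, $\be$ is correct through order $\lambda^2$, the functional is stationary, and $\ov{\delta^{(5)}}=0$.
The complement of $\Omega$ contributes nothing as $L\to\infty$, since $0\le f_s\le1$ and the polynomial has bounded moments.

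Odd orders vanish on averaging over the disorder.
The coefficients of $\lambda^2$ and $\lambda^4$ are, up to $O(1/V)$, Riemann sums of rapidly decreasing functions that are continuous almost everywhere.
They converge to the integrals of Secs.~\ref{cond} and \ref{super}.
We conclude that, for $f=f_c$ or any component of $f_s$,
\begin{equation}\label{rem}
\limsup_{L\to\infty}\big|\langle f\rangle-f^{\rm 2nd}\big|\le C(\varsigma,\ed)\,x^3 ,
\end{equation}
where $f^{\rm 2nd}$ is the second-order polynomial in Eq.~(\ref{fc}) or (\ref{fs}).

In particular, for $\ed=0$ we have $\langle f_c-f_s\rangle=x/3+({\cal C}_c-{\cal C}_s)x^2+O(x^3)$.
The inversion $f_s<f_c$ discussed in Ref.~\cite{Boud} is therefore a true property of the GP ground state at small $x$, and it does not signal a breakdown of the expansion.
We have not shown that the constant in Eq.~(\ref{rem}) is uniform in $\varsigma$ or $\ed$.
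The closed forms given for $\sigma/\xi\to0$, $\sigma/\xi\to\infty$ and $\ed\to1$ are limits of the coefficients.

\section{Conclusions}\label{conc}

We have carried the theory of the disordered dipolar condensate one order beyond the Huang-Meng approximation and proved a bound on the error in the thermodynamic limit.
For contact interactions, the second-order coefficients of the condensate and superfluid fractions are $1/2$ and $0.785$ for short-range disorder, and $-7/2$ and $-4.31$ for smooth disorder.
In the smooth limit we have obtained the second-order superfluid tensor for every $\ed<1$, and found that the new term reinforces the anisotropy produced by a weak DDI.
We have also proved that the GP ground state keeps nonzero condensate and superfluid fractions at any disorder strength.

The anisotropy could be tested by measuring sound velocities along and across the dipoles in a box trap.
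Such a test needs a random potential with nearly Gaussian statistics, since laser speckle has a nonzero third cumulant that enters at order $U^3$.
Open problems include the true decay of $f_s$ at strong disorder, bounds that are uniform as $\sigma\to0$, and the disorder strength at which quantum fluctuations end superfluidity at fixed $na^3$.

\end{document}
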